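# The Escaping Photoelectron Fills In Pseudogaps: Ohmic Losses with the Photohole Included

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohmic losses of the escaping photoelectron have been proposed as a source of spurious pseudogaps in poor conductors. I show that near normal emission the net effect has the opposite sign, because the photohole drives the same currents and the two amplitudes interfere. For a solid with linear dielectric response, to all orders in the coupling and at any temperature, the local spectral function equals the measured spectrum convolved with a probability distribution. For emission from the surface, this holds within 30° of the normal for any reciprocal surface response, within 45° for any local dielectric tensor, including that of a one-dimensional conductor, and within 60° if the local response is isotropic in the plane. Each angle is optimal, and in the last case the correction vanishes at 60°. The sign is also established for mobile carriers and, at low energies, for holes below the surface.

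---

Much of the evidence for pseudogaps in correlated materials comes from photoemission (PE). A depression of the intensity $I(E)$ at small binding energy $E$ is read as a depression of the one-hole spectral function $A(E)$. Joynt [1] questioned this reading for poor conductors. The receding electron drives currents in the sample, and the dissipated energy comes out of its kinetic energy. He computed the loss in the Born approximation, treated the no-loss probability as adjustable, and fitted spectra of La$_{0.67}$Ca$_{0.33}$MnO$_3$ [2] with no pseudogap in the density of states.

The ensuing discussion concerned the size of this effect. Mills [3] rederived the loss probability with a different prefactor. Schulte *et al.* [4] showed that a sum rule keeps the no-loss weight substantial. Li and Sawatzky [5] later used the mechanism to explain replica bands in FeSe/SrTiO$_3$. In this line of work, $I$ is obtained from $A$ by adding losses. The interaction of the electron with the hole is classed as a separate effect, which decreases with photon energy [6].

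It has long been known, however, that the hole and the electron interfere destructively in the plasmon satellites of core levels [7–9]. I use the same semiclassical amplitudes. For a fixed hole, one surface plasmon and normal emission, they already contain the sign found below, and I claim no novelty for that case. Hedin and Lee [10] included interference for layered conductors. Their fluctuation potentials vanish at the surface, so the flight through the vacuum is left out, and they regarded the mechanism of Ref. [1] as a source of further broadening.

In this report I treat the hole and the flight through the vacuum together, for an arbitrary continuum of modes. The interference has the same velocity dependence as the ohmic loss and, at normal emission, twice its magnitude. The results are an exact relation between $I$ and $A$, optimal conditions on its sign, and inequalities showing that the escaping electron makes a pseudogap shallower.

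Let the solid fill $z<0$ and be uniform along its surface. I use Gaussian units, neglect retardation, and make three assumptions.

(i) The long-wavelength charge fluctuations respond linearly. They are therefore oscillators $b_j$, with frequencies $\omega_j$ and surface wavevectors $\mathbf q_j$. The Hamiltonian is $H_0+\sum_j\hbar\omega_jb_j^\dagger b_j$, where $H_0$ describes all other degrees of freedom and may be strongly correlated.

(ii) The electron leaves the origin at $t=0$ with constant velocity $(\mathbf v_\parallel,v_z)$, at an angle $\theta$ to the normal. This requires the loss to be small compared with the kinetic energy.

(iii) Removing an electron affects the oscillators through the charge left at the origin. The removal operator is $c=c_0e^{i\Phi}$, where $\Phi$ is the phase conjugate to that charge and $c_0$ is an arbitrary operator on the other degrees of freedom.

The first two assumptions are those of Refs. [1,3–5]. The third is exact for a localized hole coupled linearly to the oscillators, and is standard in the theory of Coulomb effects on tunneling [11]. As in Ref. [1], I treat momentum-integrated spectra, so $A$ is the local spectral function at the emitting site. No expansion in $e^2/\hbar v$ is made.

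In the vacuum, the potential energy of an electron is

$$U(\mathbf r)=\sum_j U_j\,e^{i\mathbf q_j\cdot\mathbf r-q_jz}\,b_j+\text{h.c.}$$

Let $M=\sum_jM_jb_j+\text{h.c.}$ be the fluctuating part of the electrochemical potential at the origin. If the carriers have density fluctuation $n$ and compressibility $\nu$, then $M=U+n/\nu$. For a localized hole, $M=U$. The same is true when the dielectric function is taken to be independent of wavevector, as in Ref. [1], since a vanishing screening length means $\nu\to\infty$.

The equation of motion $\hbar\dot\Phi=-M$ gives $\Phi=\sum_j(-iM_j/\hbar\omega_j)b_j+\text{h.c.}$ Hence $e^{i\Phi}$ displaces oscillator $j$ by

$$\beta_j=-\frac{M_j^*}{\hbar\omega_j}.\tag{1}$$

The receding electron exerts a prescribed force on each oscillator. Up to a phase, its exact evolution operator is a second displacement,

$$\alpha_j=-\frac{i}{\hbar}\int_0^\infty dt\,U_j^*\,e^{i(\omega_j-\mathbf q_j\cdot\mathbf v_\parallel)t-q_jv_zt}=\frac{U_j^*}{\hbar(\omega_j-\mathbf q_j\cdot\mathbf v_\parallel+iq_jv_z)}.\tag{2}$$

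The spectral function is the distribution of the energy left in the solid after the displacement $\beta$. By energy conservation, the measured spectrum is the corresponding distribution after the displacement $\alpha+\beta$.

For thermal oscillators displaced by $\gamma_j$, the Fourier transform of the distribution of absorbed energy is $e^{F[J]}$ [11,12]. Here $J(\omega)=\sum_j|\gamma_j|^2\delta(\omega-\omega_j)$ and

$$F[J](t)=\int_0^\infty d\omega\,J(\omega)\left[(n_B+1)(e^{-i\omega t}-1)+n_B(e^{i\omega t}-1)\right],$$

with $n_B$ the Bose function. For $J\ge0$ this defines a probability distribution $\Pi_J(E)$, that of independent Poisson emissions and absorptions.

Write $\tilde I(t)=\int dE\,e^{-iEt/\hbar}I(E)$, and similarly for $A$. The factor contributed by $c_0$ is common to both, so

$$\tilde I=\tilde A\,e^{F[K]},\qquad K(\omega)=\sum_j\left(|\alpha_j|^2+2\,\mathrm{Re}\,\alpha_j\beta_j^*\right)\delta(\omega-\omega_j).\tag{3}$$

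The theory of extrinsic losses keeps only $|\alpha_j|^2$.

To express $K$ through response functions, apply an external potential $e^{i\mathbf q\cdot\mathbf r+qz-i\omega t}$. Denote the total electrostatic and electrochemical potentials at the origin by $1-g(\mathbf q,\omega)$ and $1-h(\mathbf q,\omega)$. Thus $g$ is the usual surface response function, and passivity gives $\mathrm{Im}\,g\ge0$. I take the medium to be reciprocal, with $g$ and $h$ even in $\mathbf q$. The fluctuation-dissipation theorem reads

$$\sum_j|U_j|^2\,\delta(\omega-\omega_j)\,\delta^2(\mathbf q-\mathbf q_j)=\frac{\hbar e^2}{2\pi^2q}\,\mathrm{Im}\,g ,$$

and the same formula holds with $U_j^*M_j$ on the left and $\mathrm{Im}\,h$ on the right. Equations (1)–(3) then give

$$K(\omega)=\frac{e^2}{\pi\hbar}\int\frac{d^2q}{2\pi q}\;\frac{\mathrm{Im}\,g-2\,(1-\mathbf q\cdot\mathbf v_\parallel/\omega)\,\mathrm{Im}\,h}{(\omega-\mathbf q\cdot\mathbf v_\parallel)^2+q^2v_z^2}.\tag{4}$$

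Let $P(\omega)\ge0$ be the first term of Eq. (4) at normal emission. It is the extrinsic loss probability of the earlier work. When $h=g$ and $\theta=0$, the second term is exactly $-2P$, so

$$K=-P.\tag{5}$$

More generally, whenever $K\le0$, Eq. (3) can be written $\tilde A=\tilde I\,e^{F[-K]}$, or

$$\boxed{\,A=I*\Pi_{-K}\,}\tag{6}$$

where the star denotes convolution. The extrinsic theory, summed over repeated losses, gives $I=A*\Pi_P$. *At normal emission the correct relation contains the same distribution, with $I$ and $A$ interchanged.*

The reason is charge conservation. The electron and the hole are created as a neutral pair. A mode of wavevector $q$ sees a net charge appear only over the time $1/qv$ that the electron takes to leave its range. The spectral function describes the limit $v=\infty$, in which the charge appears abruptly. A finite speed disturbs the solid less.

The range of Eq. (6) is given by the following statement.

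*Let $h=g$. Then $K(\omega)\le0$ at all frequencies, for every medium in each class below, if and only if $\theta\le\theta_c$.*

| Class of media | $\theta_c$ |
|---|---|
| Arbitrary $g(\mathbf q,\omega)$, including films and nonlocal media | 30° |
| Half-space with an arbitrary symmetric tensor $\epsilon_{ab}(\omega)$ | 45° |
| The same, isotropic in the surface plane | 60° |

*For $\theta\le30°$ it is sufficient that $\mathrm{Im}\,h\ge\mathrm{Im}\,g$.*

To prove the first line, set $y=\mathbf q\cdot\mathbf v_\parallel/\omega$, $w=qv_z/\omega$ and $d_\pm=(1\pm y)^2+w^2$. Adding the values of the fraction in Eq. (4) at $\mathbf q$ and $-\mathbf q$ gives

$$-\frac{2(1+w^2-3y^2)\,\mathrm{Im}\,g+4(1+w^2-y^2)\,\mathrm{Im}(h-g)}{\omega^2d_+d_-}.\tag{7}$$

Since $|y|\le w\tan\theta$, this is nonpositive when $\tan^2\theta\le1/3$. At larger angles, with $h=g$, it is positive for large $\mathbf q$ along $\mathbf v_\parallel$. A medium whose modes at some frequency all lie in that region has $K>0$ there.

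For the second line, insert a potential $e^{i\mathbf q\cdot\mathbf r+pqz}$ into $\nabla\cdot\mathbf D=0$. This gives $\epsilon_{zz}p^2+2i\epsilon_{qz}p-\epsilon_{qq}=0$, where the index $q$ refers to the direction of $\mathbf q$. Choose the root with $\mathrm{Re}\,p>0$. Matching the potential and $D_z$ at the surface yields a form familiar from electron energy loss spectroscopy [13]:

$$g=\frac{\epsilon_s-1}{\epsilon_s+1},\qquad\epsilon_s=\epsilon_{zz}p+i\epsilon_{qz},\qquad\epsilon_s^2=\epsilon_{zz}\epsilon_{qq}-\epsilon_{qz}^2 .\tag{8}$$

No image construction is needed, so this includes the orthorhombic case left open in Refs. [1,6].

Now $g$ depends on $\mathbf q$ only through its azimuth $\phi$, measured from $\mathbf v_\parallel$. Put $u=v_\parallel\cos\phi$, and combine opposite azimuths by letting $q$ run over the whole real line with symmetric limits. The denominator of Eq. (4) defines a Lorentzian in $q$ of area $\pi/\omega v_z$, centered at $q_0=\omega u/(u^2+v_z^2)$. The numerator is linear in $q$ and may be evaluated at $q_0$. Therefore

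$$K(\omega)=\frac{e^2}{2\hbar v\omega\cos\theta}\left\langle\mathrm{Im}\,g(\phi,\omega)\,\frac{\tan^2\theta\cos^2\phi-1}{\tan^2\theta\cos^2\phi+1}\right\rangle_\phi .\tag{9}$$

This is nonpositive for $\theta\le45°$. To see that the angle is optimal, take $\mathbf v_\parallel$ along $x$ and, at one frequency, $\epsilon_{xx}=\epsilon_{zz}=-1+i\delta$ and $\epsilon_{yy}=-2+i\delta$. As $\delta\to0$, $\epsilon_s\to-(1+\sin^2\phi)^{1/2}$. Hence $\mathrm{Im}\,g$ concentrates at $\phi=0,\pi$, and $K>0$ for any $\theta>45°$.

Finally, if $g$ is independent of $\phi$, the average $\langle(1+\tan^2\theta\cos^2\phi)^{-1}\rangle_\phi=\cos\theta$ gives

$$K(\omega)=(\sec\theta-2)\,P(\omega),\qquad P(\omega)=\frac{e^2}{\hbar v\omega}\,\mathrm{Im}\frac{-1}{1+\epsilon_s(\omega)} .\tag{10}$$

This proves the third line. Here $P$ is the loss probability of Ref. [1] with Mills's prefactor, and $\sec\theta$ is the known angular factor of the extrinsic loss [5]. The interference is $-2P$ at every angle. At $\theta=60°$ the two cancel at all frequencies, and $I=A$.

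One might worry that the sign depends on the hole charge staying where it was created. I therefore allow a finite $\nu$, so that the charge spreads under its own density gradient as well as under the electric field. By Eq. (7), it is enough to show that $h-g=-n(0)/\nu$ has a nonnegative imaginary part. Let the carriers move in a background with real dielectric constant $\epsilon_b\ge1$, and put $k^2=4\pi e^2\nu/q^2$.

Consider first an isotropic conductor with an arbitrary passive $\sigma(\omega)$, and write $\epsilon=\epsilon_b+4\pi i\sigma/\omega$. The continuity and Poisson equations are

$$-i\omega e^2n=\sigma\nabla^2(U+n/\nu),\qquad\epsilon_b\nabla^2U=-4\pi e^2n .$$

Their decaying solution is

$$\frac n\nu=m\,e^{pqz},\qquad U=Be^{qz}-\frac{k^2m\,e^{pqz}}{\epsilon_b(p^2-1)},\qquad p^2=1+k^2\left[\frac1{\epsilon_b}+\frac1{\epsilon-\epsilon_b}\right].$$

Since $\mathrm{Im}\,\epsilon\ge0$ and $\mathrm{Re}\,p>0$, we have $\mathrm{Im}\,p\le0$. No current crosses the surface, so $U'(0)=-qpm$. This fixes $B$ and gives $U(0)=-pm+k^2m/[\epsilon_b(1+p)]$. Matching to the vacuum requires $U(0)+\epsilon_bU'(0)/q=2$, whence

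$$h-g=-m=2\left[(1+\epsilon_b)\,p-\frac{k^2}{\epsilon_b(1+p)}\right]^{-1}.\tag{11}$$

Both terms in the bracket, signs included, have nonpositive imaginary parts. Thus $\mathrm{Im}(h-g)\ge0$.

Consider next layers or chains, treated as a continuum, that conduct only parallel to the surface. At each depth $n=-\chi(\mathbf q,\omega)U$, where $\chi$ is any passive polarization function. Then $\epsilon_s^2=\epsilon_b(\epsilon_b+4\pi e^2\chi/q^2)$ and $U(0)=2/(1+\epsilon_s)$. Eliminating $\chi$ gives

$$h-g=\frac{2}{k^2\epsilon_b}\left[\epsilon_s-1-\frac{\epsilon_b^2-1}{1+\epsilon_s}\right].\tag{12}$$

Because $\mathrm{Im}\,\epsilon_s\ge0$, again $\mathrm{Im}(h-g)\ge0$. In both geometries Eq. (6) therefore holds for $\theta\le30°$. At normal emission $K\le-P$, so the spreading of the charge strengthens the effect.

A second concern is that the hole may lie at a depth $d$, so that the electron first crosses some material. I bound this correction for normal emission from a cubic solid with local $\epsilon(\omega)$. Let $\kappa=\omega/v$, and let $U_j(z)$ be the potential of mode $j$ along the path. Integration by parts in the time integral for $\alpha_j$ gives

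$$\alpha_j+\beta_j=\frac1{\hbar\omega_j}\int_{-d}^\infty dz\,e^{i\omega_j(z+d)/v}\,\partial_zU_j^*(z).$$

The same expression at $v=\infty$ is $\beta_j$. Hence

$$K=-\frac{e^2}{\pi\hbar\omega^2}\int_{-d}^\infty\!dz\int_{-d}^\infty\!dz'\,[1-\cos\kappa(z-z')]\,\partial_z\partial_{z'}S(z,z'),$$

where $-e^2S$ is the imaginary part of the screened Coulomb interaction. The image solution gives

$$S=\frac{L_s}{|z|+|z'|}+L_b\,\Theta(-z)\Theta(-z')\left[\frac1{|z-z'|+a}-\frac1{|z|+|z'|+a}\right].$$

Here $L_s=\mathrm{Im}\,g$ and $L_b=\mathrm{Im}(-1/\epsilon)$. The bulk modes have been cut off at an atomic length $a$ by a factor $e^{-qa}$.

The double integral has four parts. I use $0\le1-\cos x\le\min(x^2/2,2)$ and assume $\kappa d\le2$.

The $L_s$ term with both points outside equals $\pi\kappa L_s/2$, which reproduces Eq. (5). With both points inside it is positive and can only lower $K$. With one point on each side it is negative, with magnitude

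$$4L_s\int_0^ddx\int_x^\infty ds\,\frac{1-\cos\kappa s}{s^3}\le2L_s\kappa^2d\left[\ln\frac2{\kappa d}+\frac32\right].$$

In the $L_b$ term, the factor $1-\cos\kappa(z-z')$ removes the delta function at $z=z'$. The remainder is negative, with magnitude at most

$$L_b\kappa^2\int_0^d\!\!\int_0^d dx\,dx'\left[\frac1{|x-x'|+a}+\frac1{x+x'}\right]\le2L_b\kappa^2d\,\ln\left(2+\frac{2d}a\right).$$

Collecting these, with $L_b/L_s=|1+\epsilon|^2/2|\epsilon|^2$,

$$\frac KP\le-1+\frac{4\kappa d}\pi\left[\ln\frac2{\kappa d}+\frac32+\frac{|1+\epsilon|^2}{2|\epsilon|^2}\ln\left(2+\frac{2d}a\right)\right].\tag{13}$$

Take a kinetic energy of 20 eV, so that $\hbar v=17.5$ eV Å. Let $d=5$ Å, $a=1$ Å and $|\epsilon|\ge1+\sqrt2$, which makes $L_b/L_s\le1$. The correction to $-1$ is then below 0.17 at 50 meV and below 0.9 at 350 meV. Thus $K\le0$ throughout this window, whose width grows in proportion to $v$. I make no claim about the sign at higher energies, where the ordinary inelastic background appears.

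I now apply these results to pseudogaps. Let $T=0$, let $K$ be integrable, and put $\lambda=-\int K\,d\omega$ and $J(E)=-K(E/\hbar)/\hbar$. Expanding the exponential in Eq. (3) gives

$$A(E)=e^{-\lambda}\left[I(E)+\int_0^EdE'\,R(E')\,I(E-E')\right],\qquad R=J+\frac{J*J}{2!}+\cdots .\tag{14}$$

Frequencies above $E/\hbar$ enter only through the constant $\lambda$. The integral is therefore nonnegative provided that $K\le0$ *below* $E/\hbar$. Suppose that near the edge $I$ is positive and either is nondecreasing or has a finite nonzero limit. Since $\int_0^ER\to0$, the integral becomes negligible compared with $I(E)$ as $E\to0$. Consequently

$$\frac{I(E)}{A(E)}\le e^{\lambda}=\lim_{E'\to0^+}\frac{I(E')}{A(E')} .\tag{15}$$

*The ratio of the measured to the true spectrum is greatest at the chemical potential.* If the two are normalized to agree at any binding energy in the window, the measured edge lies on or above the true one. A pseudogap in $I$ therefore implies one at least as deep in $A$.

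Equation (14) also shows that a hard gap within the window has the same size in both spectra. A signal $\sum_dw_dI_d$ collected from several depths obeys the same conclusions, with the depth-weighted spectral function $\sum_dw_de^{\lambda_d}A_d$.

There is an exact counterpart at finite temperature. Define $\bar A=\int dE\,e^{-E/2k_BT}A(E)$, and likewise $\bar I$. If $A$ is a density of states times a Fermi function, $\bar A$ is that density of states integrated with the weight $1/[2\cosh(E/2k_BT)]$. Setting $t=-i\hbar/2k_BT$ in Eq. (3) gives

$$\bar I=\bar A\,\exp\left[-\int_0^\infty d\omega\,K(\omega)\tanh\frac{\hbar\omega}{4k_BT}\right].\tag{16}$$

Whenever Eq. (6) holds, $\bar A\le\bar I\le e^\lambda\bar A$. The apparent density of states within $k_BT$ of the chemical potential is an overestimate.

No adjustable no-loss weight appears. For normal emission from the surface of a conductor with local response, the Kramers–Kronig sum rule [4] gives $\lambda=\pi e^2/4\hbar v$, which is 0.65 at 20 eV. The extrinsic theory with repeated losses reduces the edge by $e^{-\lambda}=0.52$. Equation (15) raises it by $e^{\lambda}=1.9$.

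As an illustration, consider a cubic ohmic conductor at low frequency, where $\mathrm{Im}\,g\simeq\omega/2\pi\sigma_0$. Then $K(0)=-e^2/4\pi\hbar v\sigma_0$. The correction grows with the resistivity, as in Ref. [1], but it is negative.

Dissipation can nevertheless suppress the edge through the hole. With $h=g$ and a wavevector cutoff $q_c$, Eq. (1) gives

$$\sum_j|\beta_j|^2\delta(\omega-\omega_j)\simeq\frac\eta\omega,\qquad\eta=\frac{e^2q_c}{2\pi^2\hbar\sigma_0}.$$

Such a kernel turns a Fermi step into the power law $E^\eta$. This is the Coulomb anomaly known from tunneling [11,14]. For 1 mΩ cm and $q_c^{-1}=4$ Å one finds $\eta\approx0.3$, although the number depends on the cutoff. This suppression belongs to $A$ itself and persists at infinite photon energy.

For La$_{0.67}$Ca$_{0.33}$MnO$_3$, both conductivity models of Ref. [1] have $\mathrm{Im}\,\epsilon>3.5$ below 350 meV, from their frequency-independent parts alone. With the parameters used after Eq. (13), and neglecting thermal broadening, Eq. (15) applies throughout this range. The receding electron then cannot produce the observed fall of intensity toward the chemical potential. That fall must be present in the near-surface spectral function. This agrees with the conclusion reached for a layered manganate in Ref. [4], but requires no estimate of the no-loss weight.

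Two experimental checks follow for surface emission, provided the matrix elements in $c_0$ do not change. First, at normal emission Eq. (4) increases with $v$ when $\mathrm{Im}\,h\ge\mathrm{Im}\,g$. A spectrum taken at higher photon energy is therefore the lower-energy spectrum convolved with a probability distribution. A pseudogap should *deepen* with photon energy, which reverses the trend predicted in Refs. [1,6].

Second, $A$ can be recovered with no dielectric data. For any local tensor, Eq. (9) is proportional to $1/v$ at fixed direction. Two spectra of equal total weight, taken at speeds $v_1$ and $v_2$, then give

$$\ln\tilde A=\frac{v_2\ln\tilde I_2-v_1\ln\tilde I_1}{v_2-v_1}.\tag{17}$$

On an isotropic surface the result should agree with a direct measurement at 60°. A narrow core level of a surface atom would provide a clean test.

I close with the two other classes of materials considered in Ref. [1]. For a tetragonal high-$T_c$ compound cleaved along its planes, Eq. (10) applies with $\epsilon_s^2=\epsilon_{xx}\epsilon_{zz}$. Poor $c$-axis conduction changes the size of $K$ but not its sign. For local spectra, the flight through the vacuum offsets part of the loss caused by the hole, rather than adding to it as supposed in Ref. [10]. Dispersing lineshapes require the momentum dependence of the kernel and are not treated here. This includes the photon-energy shifts in cuprates discussed in Ref. [6] and the replica bands of Ref. [5].

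For a one-dimensional conductor with ohmic chains along $x$, Eq. (8) gives $\epsilon_s=\epsilon_b(1+i\Gamma\cos^2\phi/\omega)^{1/2}$. Here $\Gamma=4\pi\sigma_0/\epsilon_b$, and $\phi$ is measured from the chains. For $\omega\ll\Gamma$ and $|\cos\phi|\gg(\omega/\Gamma)^{1/2}$,

$$\mathrm{Im}\,g\simeq\frac{(2\omega/\Gamma)^{1/2}}{\epsilon_b|\cos\phi|}.$$

The remaining azimuths contribute $O[(\omega/\Gamma)^{1/2}]$ to the average. At normal emission, therefore,

$$K(\omega)=-\frac{e^2}{\sqrt2\,\pi\epsilon_b\hbar v}\,\frac{\ln(\Gamma/\omega)+O(1)}{\sqrt{\Gamma\omega}} .\tag{18}$$

The correction diverges at low frequency, which bears out the expectation of Ref. [1] that chain compounds are especially sensitive. But it is negative and integrable, so Eqs. (14) and (15) apply. Within assumptions (i)–(iii), the escaping electron neither enlarges a gap nor deepens a pseudogap in the local spectrum of these materials. The large PE gap of (TaSe$_4$)$_2$I [1,6] then requires another explanation.

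---

[1] R. Joynt, Science **284**, 777 (1999); cond-mat/9901297.

[2] J.-H. Park *et al.*, Phys. Rev. Lett. **76**, 4215 (1996).

[3] D. L. Mills, Phys. Rev. B **62**, 11197 (2000).

[4] K. Schulte *et al.*, Phys. Rev. B **63**, 165429 (2001); cond-mat/0010475.

[5] F. Li and G. A. Sawatzky, Phys. Rev. Lett. **120**, 237001 (2018); arXiv:1710.10795.

[6] R. Haslinger and R. Joynt, cond-mat/0008205.

[7] J.-J. Chang and D. C. Langreth, Phys. Rev. B **5**, 3512 (1972); M. Šunjić and D. Šokčević, Solid State Commun. **15**, 165 (1974).

[8] J. W. Gadzuk, J. Electron Spectrosc. Relat. Phenom. **11**, 355 (1977); A. M. Bradshaw, W. Domcke, and L. S. Cederbaum, Phys. Rev. B **16**, 1480 (1977).

[9] J. E. Inglesfield, J. Phys. C **16**, 403 (1983); L. Hedin, J. Michiels, and J. Inglesfield, Phys. Rev. B **58**, 15565 (1998).

[10] L. Hedin and J. D. Lee, Phys. Rev. B **64**, 115109 (2001); cond-mat/0101105.

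[11] G.-L. Ingold and Yu. V. Nazarov, in *Single Charge Tunneling*, edited by H. Grabert and M. H. Devoret (Plenum, New York, 1992).

[12] A. A. Lucas and M. Šunjić, Phys. Rev. Lett. **26**, 229 (1971).

[13] A. A. Lucas and J. P. Vigneron, Solid State Commun. **49**, 327 (1984).

[14] L. S. Levitov and A. V. Shytov, cond-mat/9501130 and cond-mat/9607136.
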